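\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{xcolor}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\definecolor{bblue}{rgb}{.2,0.2,.8}
\newcommand{\nt}[1]{{\color{bblue} #1}}

\begin{document}

\title[Large deviations with Robin boundary conditions]{A short proof
of the dynamical large deviations for the symmetric exclusion process
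with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the dynamical large
deviations principle of Franco, Gon\c{c}alves, Landim and Neumann for
the symmetric exclusion process weakly coupled to two reservoirs. The
lower bound comes from a correlation inequality. No perturbed dynamics
is introduced and no partial differential equation is solved.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec1}

A lattice gas placed between two reservoirs of different densities
carries a current, and its stationary state is in general not
explicit. The macroscopic fluctuation theory \cite{MFT} describes such
a state through the cost of the trajectories of the density. Its
starting point is therefore a dynamical large deviations principle.

For the symmetric exclusion process on the torus, this principle is
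due to Kipnis, Olla and Varadhan \cite{KOV}. Reservoirs which fix the
density at the boundary were treated in \cite{BDGJL, BLM, FLM}. If the
exchanges with the reservoirs are slowed down by a factor equal to the
size of the system, the boundary conditions are of Robin type
\cite{BMNS}, and the densities at the boundary fluctuate at the same
cost as those in the bulk. Franco, Gon\c{c}alves, Landim and Neumann
\cite{FGLN} proved the large deviations principle in this regime.
Bouley and Landim \cite{BL} then considered gradient dynamics, for
smooth initial profiles compatible with the boundary conditions.

In these articles the lower bound is obtained by perturbing the jump
rates. One proves the hydrodynamic limit of a weakly asymmetric
process, which requires a uniqueness theorem for a nonlinear parabolic
equation, and one solves an elliptic equation to find the field which
produces a given smooth trajectory. One must then approximate every
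trajectory of finite cost by smooth ones which have the same initial
profile and nearly the same cost. With Robin conditions this last step
is long: it rests in \cite{FGLN, BL} on a decomposition of the rate
functional into bulk and boundary parts. An alternative to it,
developed by Fehrman and Gess \cite{FG} for zero-range processes, is a
well-posedness theory for the perturbed equation with a rough field.

In this article, we prove the theorem of \cite{FGLN} without any of
these steps. We leave the dynamics unchanged and tilt its law at a
single time $t$ by the external field which gives it a prescribed mean
$\rho_t$. The tilted measure has negative correlations. This implies
that it is concentrated around $\rho_t$, and that the time derivative
of its relative entropy is bounded by an explicit discrete
Lagrangian. Together with a monotone coupling, these two facts give a
lower bound on the transition probabilities, Proposition
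\ref{p-step}, which holds at fixed $N$ and from every initial
configuration. To apply it to a trajectory of finite cost, it suffices
to average the trajectory in time and to mix it with a constant. The
upper bound is obtained from the usual exponential martingales and one
estimate on the Dirichlet form. Neither bound uses the lower
semicontinuity of the rate functional or the compactness of its level
sets, and these properties are deduced at the end.

Several ingredients are borrowed. The correlation inequality is due to
Borcea, Br\"and\'en and Liggett \cite{BBL}, and to Wagner \cite{W} in
the presence of creation and annihilation. The case needed here is
proved in Appendix \ref{secA}. The relative entropy mentioned above is
minus the logarithm of the capacity of a stable polynomial, and our
estimate of it was suggested by the capacity inequalities of Gurvits
\cite{G} and of Anari and Oveis Gharan \cite{AO}. The bulk part of the
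discrete Hamiltonian appears in the path integrals of \cite{TKL}, and
in \cite{GS}, where it governs the large deviations of the partial
exclusion process on a fixed lattice as the maximal occupancy
diverges. Lemma \ref{l-sample} is a version of the pivotal sampling of
Deville and Till\'e \cite{DT}; see \cite{BJ} for the stability of
sampling schemes. The coupling of height functions is classical, see
for instance \cite{Wi}, and the regularization by convexity is already
used in \cite{FGLN}. The upper bound combines ideas of \cite{DV, GPV,
KOV} with the conditioning on small balls of \cite{M}. To our
knowledge, Proposition \ref{p-step} and its use for hydrodynamic large
deviations are new.

\section{Notation and Results}
\label{sec2}

\subsection*{The model}

We keep the setting of \cite{FGLN}, and its convention of printing in
blue the symbols defined in the text. Fix $\nt{\alpha, \beta\in(0,1)}$
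and $\nt{A, B, T>0}$, and set $\nt{\kappa = A^{-1}+B^{-1}}$. For
$N\ge 3$, let $\nt{\mf e = 1/N}$, $\nt{\mf r = 1-\mf e}$,
$\nt{\Lambda_N = \{\mf e, 2\mf e, \dots, \mf r\}}$,
$\nt{\Lambda^o_N = \Lambda_N\setminus\{\mf r\}}$ and
$\nt{\Omega_N = \{0,1\}^{\Lambda_N}}$. Given $\eta\in\Omega_N$, we
obtain $\nt{\eta^{x,y}}$ by exchanging $\eta_x$ and $\eta_y$, and
$\nt{\eta^x}$ by changing $\eta_x$ into $1-\eta_x$. The process
$\nt{\eta(t)}$ has generator
$\nt{\ms L_N = L^{\rm lb}_N + L^{\rm bulk}_N + L^{\rm rb}_N}$, where
\begin{align*}
(L^{\rm bulk}_N f)(\eta) \;&=\; N^2 \sum_{x\in\Lambda^o_N}
[\, f(\eta^{x,x+\mf e}) - f(\eta)\,]\;, \\
(L^{\rm lb}_N f)(\eta) \;&=\; \frac NA\,
[\, \alpha(1-\eta_{\mf e}) + (1-\alpha)\eta_{\mf e}\,]\,
[\, f(\eta^{\mf e}) - f(\eta)\,]\;,
\end{align*}
and $L^{\rm rb}_N$ is defined as $L^{\rm lb}_N$, with
$(\beta, B, \mf r)$ in place of $(\alpha, A, \mf e)$. Equivalently, at
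rate $N/A$ the variable $\eta_{\mf e}$ is replaced by an independent
Bernoulli variable of mean $\alpha$, and similarly at $\mf r$. We
write $\nt{\bb P_\eta}$, $\nt{\bb P_\mu}$ for the law of the process
started from a configuration $\eta$ or from a measure $\mu$, and
$\nt{\bb E_\eta}$, $\nt{\bb E_\mu}$ for the expectations.

\subsection*{The empirical measure}

Let $\nt{\ms M}$ be the compact space of positive measures on $[0,1]$
of mass at most $1$, with the weak topology, and let
$\nt{\ms M_{\rm ac}}$ consist of those with a density bounded by $1$.
We identify such a measure with its density. The bracket
$\nt{\<\cdot,\cdot\>}$ stands both for the integral of a function
against a measure and for the scalar product of $\ms L^2([0,1])$. For
a vector $\rho\in\bb R^{\Lambda_N}$, let
$\nt{\pi(\rho) = N^{-1}\sum_x \rho_x\,\delta_x}$. The empirical measure
$\nt{\pi^N_t = \pi(\eta(t))}$ defines a random element $\pi^N$ of the
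Skorohod space $\nt{D([0,T],\ms M)}$.

We use two distances:
\begin{equation*}
d(\pi,\pi') \;=\; \sum_{k\ge 0} 2^{-k-1}\, |\<\pi-\pi', x^k\>|\;,
\qquad
\|\pi-\pi'\|_* \;=\; \sup_{\Gamma}\, |\pi(\Gamma)-\pi'(\Gamma)|\;,
\end{equation*}
where $\Gamma$ runs over the subintervals of $[0,1]$. For vectors,
$\nt{\|\rho\|_* = \|\pi(\rho)\|_*}$. The distance $d$ induces the weak
topology, and
\begin{equation}
\label{e-dist}
d(\pi,\pi') \le \|\pi-\pi'\|_*\;, \qquad
\|\pi_n-\pi\|_*\to 0 \quad\text{if}\quad
\pi_n\to\pi\in\ms M_{\rm ac} \text{ weakly}\;.
\end{equation}
The first relation holds because $x^k$ is an average of indicators of
intervals. The second one holds because distribution functions which
converge to a continuous limit converge uniformly.

\subsection*{The energy}

Let $\nt{\mc H^1}$ be the Sobolev space of functions on $[0,1]$ with a
square integrable derivative. Its elements are continuous, and
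$|G(y)-G(x)| \le \|\nabla G\|_2\, |y-x|^{1/2}$. The energy of a path
$u\in D([0,T],\ms M_{\rm ac})$ is
\begin{equation*}
\mc Q(u) \;=\; \sup_G \int_0^T \Big\{ \<u_t,\nabla G_t\>
- \frac 12\, \<G_t,G_t\>\Big\}\, dt\;,
\end{equation*}
where $G$ is smooth with compact support in $[0,T]\times(0,1)$. The
paths of finite energy form the set $\nt{D_{\mc E}}$. By Riesz'
theorem, they are the ones which belong to $\ms L^2(0,T;\mc H^1)$.

\subsection*{The rate functional}

Let $\nt{\sigma(a) = a(1-a)}$ and
\begin{equation*}
\mf b_{\varrho,D}(a,M) \;=\; \frac 1D\, \big\{\, (1-a)\,\varrho\,
(e^M-1) + a\,(1-\varrho)\,(e^{-M}-1)\,\big\}\;.
\end{equation*}
This function is affine in $a$, and it is bounded below by $-1/D$ when
$a,\varrho\in[0,1]$. For $\rho$, $G\in\mc H^1$, define the Hamiltonian
\begin{equation}
\label{e-H}
\bb H(\rho,G) \;=\; -\,\<\nabla\rho,\nabla G\>
+ \<\sigma(\rho),(\nabla G)^2\>
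+ \mf b_{\alpha,A}(\rho(0),G(0)) + \mf b_{\beta,B}(\rho(1),G(1))\;.
\end{equation}
It is concave in $\rho$. If $G$ is of class $C^2$, its first term can
be written as
\begin{equation}
\label{e-ibp}
-\,\<\nabla\rho,\nabla G\> \;=\; \<\rho,\Delta G\>
+ \rho(0)\,\nabla G(0) - \rho(1)\,\nabla G(1)\;.
\end{equation}

Let $\nt{C^{1,2}}$ be the space of functions on $[0,T]\times[0,1]$
with one time derivative and two space derivatives, all continuous up
to the boundary. For $u\in D_{\mc E}$ and $H\in C^{1,2}$, set
\begin{equation*}
J_H(u) \;=\; \<u_T,H_T\> - \<u_0,H_0\>
- \int_0^T \<u_t,\partial_t H_t\>\, dt
- \int_0^T \bb H(u_t,H_t)\, dt\;,
\end{equation*}
and $\nt{I(u) = \sup_{H\in C^{1,2}} J_H(u)}$. For
$\gamma\in\ms M_{\rm ac}$ and $\pi\in D([0,T],\ms M)$, let
\begin{equation*}
I(\pi|\gamma) \;=\;
\begin{cases}
I(\pi) & \text{if $\pi\in D_{\mc E}$ and $\pi_0=\gamma$}\;,\\
+\infty & \text{otherwise}\;.
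\end{cases}
\end{equation*}
This is the functional $I_{[0,T]}(\,\cdot\,|\gamma)$ of \cite{FGLN}.

\subsection*{Dynamical large deviations principle}

We prove the following statement, which is \cite[Theorem 2.7]{FGLN}.

\begin{theorem}
\label{LDP}
Let $\gamma\in\ms M_{\rm ac}$, and let $\eta^N\in\Omega_N$ be
configurations such that $\pi(\eta^N)\to\gamma$ weakly. For all closed
sets $\mc C$ and all open sets $\mc O$ of $D([0,T],\ms M)$,
\begin{align*}
\limsup_{N\to\infty} \frac 1N \log \bb P_{\eta^N}[\,\pi^N\in\mc C\,]
\;&\le\; -\inf_{\pi\in\mc C} I(\pi|\gamma)\;, \\
\liminf_{N\to\infty} \frac 1N \log \bb P_{\eta^N}[\,\pi^N\in\mc O\,]
\;&\ge\; -\inf_{\pi\in\mc O} I(\pi|\gamma)\;.
\end{align*}
Moreover, $I(\,\cdot\,|\gamma)$ is lower semicontinuous and its level
sets are compact.
\end{theorem}

In Section \ref{sec3}, we compare $I$ with a discrete action. In
Section \ref{sec4}, we show that this action bounds the transition
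probabilities from below. The theorem is proved in Section \ref{sec5}.

\begin{remark}
The lower bound uses that the exchange rates do not depend on the
configuration. The argument does not cover the gradient models of
\cite{BL}.
\end{remark}

\section{The rate functional and its discretization}
\label{sec3}

In this section, we approximate a path of finite cost by paths in
$(0,1)^{\Lambda_N}$. For $\rho\in[0,1]^{\Lambda_N}$ and $h$,
$\zeta\in\bb R^{\Lambda_N}$, write
$\nt{h\cdot\zeta = \sum_x h_x\zeta_x}$ and
$\nt{\theta_x = h_{x+\mf e}-h_x}$, and let
\begin{equation}
\label{e-HN}
\begin{aligned}
\bb H_N(\rho,h) \;&=\; N\sum_{x\in\Lambda^o_N} \Big\{
\rho_x(1-\rho_{x+\mf e})\,(e^{\theta_x}-1)
+ \rho_{x+\mf e}(1-\rho_x)\,(e^{-\theta_x}-1)\Big\} \\
&\qquad +\; \mf b_{\alpha,A}(\rho_{\mf e},h_{\mf e})
\;+\; \mf b_{\beta,B}(\rho_{\mf r},h_{\mf r})\;, \\
\bb L_N(\rho,\zeta) \;&=\; \sup_{h}\, \big\{\, N^{-1}\, h\cdot\zeta
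- \bb H_N(\rho,h)\,\big\} \;\ge\; 0\;.
\end{aligned}
\end{equation}
The link with the dynamics is the identity
\begin{equation}
\label{e-gen}
\ms L_N\, e^{h\cdot\eta} \;=\; N\,\bb H_N(\eta,h)\, e^{h\cdot\eta}\;,
\qquad \eta\in\Omega_N\;.
\end{equation}

Throughout this section, $u$ is a path in $D_{\mc E}$ with
$I(u)<\infty$. We first restrict the variational formula to test
functions which do not depend on time.

\begin{lemma}
\label{l-incr}
There is a nondecreasing function $a\colon[0,T]\to[0,I(u)]$ such that
\begin{equation}
\label{e-incr}
\<u_t-u_s,G\> - \int_s^t \bb H(u_r,G)\, dr \;\le\; a(t)-a(s)
\end{equation}
for all $0\le s<t\le T$ and $G\in C^2([0,1])$. The path
$t\mapsto u_t$ is continuous in $\ms M$.
\end{lemma}

\begin{proof}
Denote the left-hand side of \eqref{e-incr} by $j(s,t,G)$. Fix times
$0=t_0<\dots<t_n\le T$ and functions $G_1,\dots,G_n$ of class $C^2$.
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$
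and to $0$ on $[1,\infty)$, and set
\begin{equation*}
H^\delta_r \;=\; \sum_{i=1}^n \Big\{
\chi\Big(\frac{r-t_i}{\delta}\Big)
- \chi\Big(\frac{r-t_{i-1}}{\delta}\Big)\Big\}\, G_i\;.
\end{equation*}
As $\delta\downarrow 0$, $J_{H^\delta}(u)$ converges to
$\sum_i j(t_{i-1},t_i,G_i)$. For the first three terms of $J_H$ this
follows from the right-continuity of $u$, and for the last one from
\eqref{e-ibp} and bounded convergence. Every such sum is thus at most
$I(u)$. Let $a(0)=0$, and let $a(t)$ be the supremum of the sums with
$t_n=t$. Appending one interval gives $a(s)+j(s,t,G)\le a(t)$, which
is \eqref{e-incr}. The choice $G=0$ shows that $a$ is nondecreasing.

Letting $s\uparrow t$ in \eqref{e-incr} gives
$\<u_t-u_{t-},G\>\le I(u)$ for all $G$. Since the left-hand side is
linear in $G$, $u_t=u_{t-}$.
\end{proof}

Fix $0<\epsilon<\min\{1,T\}$ and a smooth probability density
$\varphi$ supported in $(0,\epsilon)$. Define
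\begin{equation}
\label{e-v}
v_t \;=\; \frac\epsilon2 \;+\; (1-\epsilon)\int \varphi(r)\,
u_{t+r}\, dr\;, \qquad 0\le t\le T-\epsilon\;.
\end{equation}
This path takes values in $[\epsilon/2,1-\epsilon/2]$, and it belongs
to $C^1([0,T-\epsilon];\mc H^1)$ because $u\in\ms L^2(0,T;\mc H^1)$.
Let $\nt{\rho^N_t}$ be the restriction of $v_t$ to $\Lambda_N$.

\begin{proposition}
\label{p-disc}
With this notation,
\begin{equation*}
\limsup_{N\to\infty} \int_0^{T-\epsilon}
\bb L_N(\rho^N_t,\partial_t\rho^N_t)\, dt
\;\le\; I(u) + \kappa\,\epsilon\, T\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\bar a(t) = \int\varphi(r)\,a(t+r)\,dr$. Since $\bb H(\cdot,G)$
is concave and $\bb H(1/2,G)\ge-\kappa$, inequality \eqref{e-incr}
holds with $v_t$ in place of $u_t$ and $\bar a(t)+\kappa\epsilon t$ in
place of $a(t)$. Dividing by $t-s$ and passing to the limit,
\begin{equation}
\label{e-X}
X_t(G) \;:=\; \<\partial_t v_t,G\> - \bb H(v_t,G)
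\;\le\; \bar a'(t)+\kappa\epsilon \;=:\; \ell(t)\;.
\end{equation}
By density, this holds for all $G\in\mc H^1$. The function $\ell$ is
nonnegative and its integral is at most $I(u)+\kappa\epsilon T$. It is
therefore enough to show that, for $N$ large,
\begin{equation}
\label{e-LN}
\bb L_N(\rho^N_t,\partial_t\rho^N_t) \;\le\; \ell(t) + C N^{-1/2}\;.
\end{equation}
In this proof, the constants may depend on $v$, but not on $N$, $t$ or
$h$.

Fix $t$ and $h\in\bb R^{\Lambda_N}$. Let $G$ be the piecewise linear
interpolation of $h$, constant on $[0,\mf e]$ and on $[\mf r,1]$, and
let
\begin{equation*}
W \;=\; \|\nabla G\|_2^2 + \cosh G(0) + \cosh G(1)\;.
\end{equation*}
Then $W\ge 2$ and $\|G\|^2_{\mc H^1}\le CW$. For $p$, $q\ge0$,
\begin{equation*}
p\,(e^\theta-1) + q\,(e^{-\theta}-1) \;\ge\;
(p-q)\,\theta + \min\{p,q\}\,\theta^2\;,
\end{equation*}
because $e^\theta-1-\theta$ and $e^{-\theta}-1+\theta$ are nonnegative
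and their sum is at least $\theta^2$. Apply this inequality to each
bond in \eqref{e-HN}. As $p-q = v_t(x)-v_t(x+\mf e)$ and
$\nabla G = N\theta_x$ on $(x,x+\mf e)$, the linear terms add up
exactly to $-\<\nabla v_t,\nabla G\>$. The function $v_t$ varies by at
most $CN^{-1/2}$ on an interval of length $1/N$. Hence
$\min\{p,q\}\ge\sigma(v_t)-CN^{-1/2}$ on $(x,x+\mf e)$, and the
boundary terms of \eqref{e-HN} and \eqref{e-H} differ by at most
$CN^{-1/2}W$. Finally, $N^{-1}h\cdot\partial_t\rho^N_t$ is a Riemann
sum for $f = G\,\partial_tv_t$, with an error bounded by
$N^{-1}(\|\nabla f\|_1+\|f\|_\infty)\le CW/N$. Altogether,
\begin{equation}
\label{e-err}
N^{-1}\, h\cdot\partial_t\rho^N_t - \bb H_N(\rho^N_t,h)
\;\le\; X_t(G) + C_0\, N^{-1/2}\, W\;.
\end{equation}

As $v$ is bounded away from $0$ and $1$, there is $c>0$ such that
\begin{equation*}
X_t(G) \;\le\; C\sqrt W+\kappa-2c\,W \;\le\; C_1-c\,W\;.
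\end{equation*}
With $\lambda_N = C_0N^{-1/2}/c$, the right-hand side of \eqref{e-err}
is thus at most $(1-\lambda_N)X_t(G)+\lambda_NC_1$. In view of
\eqref{e-X}, this proves \eqref{e-LN} as soon as $\lambda_N\le1$.
\end{proof}

\section{A lower bound on the transition probabilities}
\label{sec4}

This section is devoted to the following estimate. Let
$\nt{\delta_N=N^{-1/4}}$, and assume throughout that $6\delta_N<1$.

\begin{proposition}
\label{p-step}
Let $\rho\colon[0,\tau]\to(0,1)^{\Lambda_N}$ be a path of class $C^1$,
and set
\begin{equation*}
\mc K_N(\rho) \;=\; \frac{1}{1-6\delta_N}\, \Big\{\, \log 2
+ N\int_0^\tau \bb L_N(\rho_t,\partial_t\rho_t)\, dt\,\Big\}\;.
\end{equation*}
Then, for every $\eta\in\Omega_N$,
\begin{equation*}
\bb P_\eta\big[\, \|\eta(\tau)-\rho_\tau\|_* \le
\|\eta-\rho_0\|_* + 2\delta_N\,\big] \;\ge\; e^{-\mc K_N(\rho)}\;.
\end{equation*}
\end{proposition}

\subsection*{Negative correlations}

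A probability measure $\mu$ on $\Omega_N$ is called \emph{stable}, or
strongly Rayleigh, if the polynomial
$\nt{f_\mu(z) = E_\mu[\prod_x z_x^{\eta_x}]}$ does not vanish when all
the $z_x$ have positive imaginary part. Dirac measures are stable. For
$h\in\bb R^{\Lambda_N}$, let $\nt{\mu^h}$ be the probability measure
proportional to $e^{h\cdot\eta}\mu(\eta)$.

We consider two operations on a random configuration. Each is carried
out with some probability $p\in[0,1]$, independently of the
configuration. A \emph{random exchange} swaps the values at two given
sites. A \emph{random resampling} replaces the value at a given site
by an independent Bernoulli variable of mean $\varrho\in[0,1]$. The
next lemma is contained in \cite{BBL, W}, and is proved in Appendix
\ref{secA}.

\begin{lemma}
\label{l-stable}
Stability is preserved by random exchanges, by random resamplings and
by the evolution generated by $\ms L_N$. If $\mu$ is stable, then
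${\rm Cov}_{\mu^h}(\eta_x,\eta_y)\le0$ for all
$h\in\bb R^{\Lambda_N}$ and $x\ne y$.
\end{lemma}

We first prove the proposition for a random initial configuration.
This is the main step of the article.

\begin{lemma}
\label{l-main}
Let $\rho$ be as in Proposition \ref{p-step}, and let $\mu$ be a
stable measure with mean $\rho_0$. Then
$\bb P_\mu[\,\|\eta(\tau)-\rho_\tau\|_*\le\delta_N\,]\ge
e^{-\mc K_N(\rho)}$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ charges every configuration. Indeed,
resampling each site with probability $p>0$, according to its own
mean, produces a stable measure with this property and with mean
$\rho_0$, and the conclusion passes to the limit $p\to0$.

The law $\mu_t$ of $\eta(t)$ then charges every configuration as well.
Let $F(t,h) = \log E_{\mu_t}[e^{h\cdot\eta}]$. The Hessian of
$F(t,\cdot)$ is positive definite, and $h\cdot\rho_t-F(t,h)$ tends to
$-\infty$ as $|h|\to\infty$ because $\rho_t\in(0,1)^{\Lambda_N}$. This
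function of $h$ has thus a unique maximizer $h_t$, characterized by
$\nabla_hF(t,h_t)=\rho_t$. By the implicit function theorem,
$t\mapsto h_t$ is of class $C^1$. The measure $\nu_t=\mu_t^{h_t}$ has
mean $\rho_t$, and its relative entropy with respect to $\mu_t$ is
\begin{equation*}
S(t) \;=\; h_t\cdot\rho_t - F(t,h_t)\;.
\end{equation*}
As $h_0=0$, $S(0)=0$. In the derivative of $S$, the terms containing
$\partial_th_t$ cancel. By \eqref{e-gen},
\begin{equation*}
S'(t) \;=\; h_t\cdot\partial_t\rho_t
\;-\; N\, E_{\nu_t}[\,\bb H_N(\eta,h_t)\,]\;.
\end{equation*}
By \eqref{e-HN}, $\bb H_N(\cdot,h)$ is the sum of an affine function
and of $-2N\sum_x(\cosh\theta_x-1)\,\eta_x\eta_{x+\mf e}$. The
coefficients of this sum are nonpositive, and so are the covariances
under $\nu_t$, by Lemma \ref{l-stable}. Therefore
$E_{\nu_t}[\bb H_N(\eta,h_t)]\ge\bb H_N(\rho_t,h_t)$, so that
\begin{equation}
\label{e-ent}
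S'(t) \;\le\; N\,\bb L_N(\rho_t,\partial_t\rho_t)\;.
\end{equation}

We turn to the concentration of $\nu_\tau$. Let
$Y_k=\sum_{x\le k/N}(\eta-\rho_\tau)_x$, $0\le k<N$, and
$M=\max_k|Y_k|$. Since the covariances are nonpositive,
$E_{\nu_\tau}[Y_k^2]\le N/4$. Since $Y_0=0$ and $|Y_k-Y_{k-1}|\le1$,
\begin{equation*}
\sum_k Y_k^2 \;\ge\; \sum_{0\le j\le M}(M-j)^2 \;\ge\; M^3/3\;.
\end{equation*}
As $\|\eta-\rho_\tau\|_*\le2M/N$, we get
$E_{\nu_\tau}[\,\|\eta-\rho_\tau\|_*^3\,]\le6/N$. By Markov's
inequality, the set $\mc A=\{\eta:\|\eta-\rho_\tau\|_*\le\delta_N\}$
satisfies $\nu_\tau(\mc A)\ge1-6\delta_N$. It remains to combine this
bound and \eqref{e-ent} with the entropy inequality
\begin{equation*}
\nu_\tau(\mc A)\,\log\frac{1}{\mu_\tau(\mc A)}
\;\le\; \log2+S(\tau)\;. \qedhere
\end{equation*}
\end{proof}

\subsection*{The initial configuration}

To pass to a deterministic initial state, we need a stable measure
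whose \emph{entire support} is close to its mean, and a coupling.

\begin{lemma}
\label{l-sample}
For each $\rho\in[0,1]^{\Lambda_N}$, there is a stable measure $\mu$
with mean $\rho$ such that $\|\xi-\rho\|_*\le3/N$ for all $\xi$ in its
support.
\end{lemma}

\begin{proof}
Start from the empty configuration and visit the sites
$x\in\Lambda^o_N$ from left to right. Let $m$ be the current mean of
$\xi_x$. Set $\xi_{x+\mf e}=1$ if $m\le\rho_x$, and leave
$\xi_{x+\mf e}=0$ otherwise. As $\rho_x$ lies between $m$ and
$\xi_{x+\mf e}$, a random exchange of $x$ and $x+\mf e$, with a
suitable probability, makes the mean of $\xi_x$ equal to $\rho_x$. The
site $x$ is not modified afterwards. At the end, replace $\xi_{\mf r}$
by an independent Bernoulli variable of mean $\rho_{\mf r}$. The law
of $\xi$ has mean $\rho$, and it is stable by Lemma \ref{l-stable}.

Just after the visit to $x$, the number of particles in $[0,x+\mf e]$
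is deterministic. Hence $\sum_{y\le x}\xi_y$ takes at most two
consecutive values, and differs from its mean by at most $1$. For
$x=\mf r$, the difference is at most $2$. A sum over an interval is
the difference of two such sums.
\end{proof}

\begin{lemma}
\label{l-couple}
Two copies of the process, started from $\eta$ and $\xi$, can be
coupled so that $\|\eta(t)-\xi(t)\|_*\le\|\eta-\xi\|_*$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Encode $\eta$ by integers $s_0,\dots,s_{N-1}$ such that
$s_k-s_{k-1}=\eta_{k/N}$. The bulk dynamics is obtained by performing,
for $1\le k\le N-2$, each of the updates
\begin{equation*}
s_k \;\leftarrow\; \max\{s_{k-1},\, s_{k+1}-1\}\;, \qquad
s_k \;\leftarrow\; \min\{s_{k-1}+1,\, s_{k+1}\}
\end{equation*}
at rate $N^2$. The reservoirs perform $s_0\leftarrow s_1-\omega$ at
rate $N/A$ and $s_{N-1}\leftarrow s_{N-2}+\omega$ at rate $N/B$, where
$\omega$ is a new Bernoulli variable of mean $\alpha$, respectively
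$\beta$. Encode $\xi$ by $s'$, and apply the same updates to $s$ and
$s'$. Each update is monotone and commutes with the addition of a
constant. Thus $\max_k(s_k-s'_k)$ cannot increase and
$\min_k(s_k-s'_k)$ cannot decrease. Their difference is
$N\|\eta(t)-\xi(t)\|_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-step}]
Draw $\xi$ from the measure associated to $\rho_0$ by Lemma
\ref{l-sample}, and couple the processes started from $\eta$ and $\xi$
by Lemma \ref{l-couple}. Almost surely,
\begin{equation*}
\|\eta(\tau)-\rho_\tau\|_* \;\le\; \|\eta-\rho_0\|_* + \frac 3N
+ \|\xi(\tau)-\rho_\tau\|_*\;.
\end{equation*}
Since $3/N\le\delta_N$, the result follows from Lemma \ref{l-main}.
\end{proof}

\section{Proof of Theorem \ref{LDP}}
\label{sec5}

In this section, we prove exponential tightness and the two bounds in
the neighborhood of a fixed path, and we deduce the theorem. For
$H\in C^{1,2}$, by \eqref{e-gen},
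\begin{equation*}
\bb M^H_t \;=\; \exp N\Big\{ \<\pi^N_t,H_t\> - \<\pi^N_0,H_0\>
- \int_0^t \big[\, \<\pi^N_s,\partial_sH_s\>
+ \bb H_N(\eta(s),H_s)\,\big]\, ds\Big\}
\end{equation*}
is the usual mean-one exponential martingale \cite[Appendix 1]{KL}. At
a configuration $\eta$, the term of \eqref{e-HN} attached to a bond is
\begin{equation*}
(\eta_x-\eta_{x+\mf e})\,\sinh\theta_x
\;+\; (\eta_x-\eta_{x+\mf e})^2\,(\cosh\theta_x-1)\;.
\end{equation*}
A Taylor expansion and a summation by parts give, uniformly in $\eta$
and $t$,
\begin{equation}
\label{e-taylor}
\begin{aligned}
\bb H_N(\eta,H_t) \;&=\; \<\pi(\eta),\Delta H_t\>
+ \eta_{\mf e}\,\nabla H_t(0) - \eta_{\mf r}\,\nabla H_t(1)
+ \frac1{2N}\sum_{x\in\Lambda^o_N}(\eta_x-\eta_{x+\mf e})^2\,
[\nabla H_t(x)]^2 \\
&\qquad +\; \mf b_{\alpha,A}(\eta_{\mf e},H_t(0))
+ \mf b_{\beta,B}(\eta_{\mf r},H_t(1)) + o(1)\;.
\end{aligned}
\end{equation}
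In particular, for $G\in C^2([0,1])$, $|\bb H_N(\eta,G)|$ is bounded
by a constant $\nt{C(G)}$ which does not depend on $N$ or $\eta$.

\subsection*{Exponential tightness}

Let $\nt{w(\pi,\tau)=\sup_{|t-s|\le\tau}d(\pi_s,\pi_t)}$.

\begin{lemma}
\label{l-tight}
For every $r>0$,
\begin{equation}
\label{e-mod}
\lim_{\tau\to0}\,\limsup_{N\to\infty}\,\frac1N\log
\bb P_{\eta^N}[\,w(\pi^N,\tau)>r\,] \;=\; -\infty\;.
\end{equation}
For every $q\ge1$, there is a compact set $\ms K$ such that
$\bb P_{\eta^N}[\pi^N\notin\ms K]\le2e^{-Nq}$ for all $N$.
\end{lemma}

\begin{proof}
Choose $k_0$ with $2^{-k_0}\le r/2$. If $w(\pi^N,\tau)>r$, then there
are a function $G=\pm x^k$, $k<k_0$, and an integer $0\le i\le T/\tau$
such that $\<\pi^N_t-\pi^N_{i\tau},G\>>r/4$ for some
$t\in[i\tau,(i+2)\tau]$. By the Markov property and Doob's inequality
for $\bb M^{\lambda G}$, $\lambda>0$, for given $G$ and $i$ this event
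has probability at most $\exp\{-N[\lambda r/4-2\tau C(\lambda G)]\}$.
Letting $N\to\infty$, $\tau\to0$ and $\lambda\to\infty$, in this
order, proves \eqref{e-mod}.

Let $w'$ be the Skorohod modulus. Recall from \cite[Section 4.1]{KL}
that $w'(\pi,\tau)\le w(\pi,2\tau)$, that $w'(\pi,\tau)\downarrow0$ as
$\tau\downarrow0$ for each path, and that, $\ms M$ being compact, a
set on which this convergence is uniform is relatively compact. For
each $j\ge1$, choose $\tau_j$ such that
$\bb P_{\eta^N}[w'(\pi^N,\tau_j)>1/j]\le e^{-Nqj}$ for all $N$. This
is possible for large $N$ by \eqref{e-mod}, and for the finitely many
other values by decreasing $\tau_j$. Take for $\ms K$ the closure of
$\bigcap_j\{\pi:w'(\pi,\tau_j)\le1/j\}$.
\end{proof}

\subsection*{An energy estimate}

Let $\mc A$ be an event with $\bb P_\eta[\mc A]>0$. By Jensen's
inequality, for every bounded random variable $Z$,
\begin{equation}
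\label{e-jensen}
\bb E_\eta[\,Z\,|\,\mc A\,] \;\le\; \log\bb E_\eta[\,e^Z\,]
- \log\bb P_\eta[\mc A]\;.
\end{equation}
From now on, $\nt{\mu_t}$ is the law of $\eta(t)$ given $\mc A$. It is
continuous in $t$, as the process has no fixed jump times. Let
\begin{equation*}
\mf d_x(t) \;=\; \frac12\sum_{\xi\in\Omega_N}
|\,\mu_t(\xi^{x,x+\mf e})-\mu_t(\xi)\,|\;, \qquad
\mc E_N(t) \;=\; N\sum_{x\in\Lambda^o_N}\mf d_x(t)^2\;.
\end{equation*}
Thus, for every function $f\colon\Omega_N\to[0,1]$,
\begin{equation}
\label{e-tv}
\big|\,E_{\mu_t}[\,f(\eta^{x,x+\mf e})-f(\eta)\,]\,\big|
\;\le\; \mf d_x(t)\;.
\end{equation}

\begin{lemma}
\label{l-energy}
We have
$\int_0^T\mc E_N(t)\,dt\le4\,\{1+\kappa T-N^{-1}\log\bb P_\eta[\mc A]\}$.
\end{lemma}

\begin{proof}
Write $L=L^{\rm bulk}_N$, and let $(\cdot,\cdot)$ be the scalar
product for the counting measure on $\Omega_N$. Set
$g_t=(\mu_t+2^{-N})^{1/2}$ and $V_t=-Lg_t/g_t$. As $(g_t,g_t)\le2$,
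Schwarz inequality gives
$\mf d_x(t)^2\le2\sum_\xi[g_t(\xi^{x,x+\mf e})-g_t(\xi)]^2$. Moreover,
$(1/g_t,Lg_t)\ge0$ because $b+b^{-1}\ge2$ for $b>0$. Hence
\begin{equation}
\label{e-V}
E_{\mu_t}[V_t] \;=\; (g_t,-Lg_t)+2^{-N}(1/g_t,Lg_t)
\;\ge\; \frac N4\,\mc E_N(t)\;.
\end{equation}

The symmetric matrix $L+V_t$ has nonnegative off-diagonal entries and
annihilates the positive vector $g_t$. By the Perron--Frobenius
theorem, it is negative semidefinite. On the other hand,
$L^{\rm lb}_N=(N/A)(K-{\rm Id})$, where $K$ acts on one coordinate as
a $2\times2$ stochastic matrix and therefore has norm at most $2$. The
same holds at the right boundary, so that
$(f,[\ms L_N+V_t]f)\le\kappa N(f,f)$ for all $f$. By the Feynman--Kac
formula, the function
$f_t(\xi)=\bb E_\eta[\,e^{\int_0^tV_s(\eta(s))ds}\,;\,\eta(t)=\xi\,]$
solves $\partial_tf_t=(\ms L_N+V_t)^*f_t$. As $(f_0,f_0)=1$, it
follows that $(f_T,f_T)\le e^{2\kappa NT}$, and
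\begin{equation*}
\bb E_\eta\big[\,e^{\int_0^TV_t(\eta(t))\,dt}\,\big] \;=\; (1,f_T)
\;\le\; 2^{N/2}\,e^{\kappa NT}\;.
\end{equation*}
To conclude, apply \eqref{e-jensen} to $Z=\int_0^TV_t(\eta(t))\,dt$
and use \eqref{e-V}.
\end{proof}

\subsection*{Upper bound}

For $\pi\in D([0,T],\ms M)$, let
\begin{equation*}
\bar I(\pi) \;=\; \sup_{\mc O\ni\pi}\,\Big\{-\limsup_{N\to\infty}
\frac1N\log\bb P_{\eta^N}[\,\pi^N\in\mc O\,]\Big\}\;,
\end{equation*}
where $\mc O$ runs over the open neighborhoods of $\pi$. By its
definition, $\bar I$ is lower semicontinuous.

\begin{proposition}
\label{p-upper}
For every path $\pi$, $I(\pi|\gamma)\le\bar I(\pi)$.
\end{proposition}

\begin{proof}
Assume that $\bar I(\pi)<\infty$. There are a subsequence, along which
all limits in $N$ are taken below, and balls $\mc O_N$ centered at
$\pi$ with radii tending to $0$, such that the events
$\mc A_N=\{\pi^N\in\mc O_N\}$ satisfy
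\begin{equation}
\label{e-balls}
-\,N^{-1}\log\bb P_{\eta^N}[\mc A_N] \;\le\; \bar I(\pi)+o(1)\;.
\end{equation}
We condition on $\mc A_N$. By Lemma \ref{l-energy},
$\int_0^T\mc E_N(t)\,dt$ is bounded by a constant $C_0$.

The path $\pi$ is a limit of realizations of $\pi^N$. These start from
$\pi(\eta^N)$, have jumps of size at most $1/N$, and have at most one
particle per site. Hence $\pi$ is continuous, $\pi_0=\gamma$, and
$\pi_t$ has a density $u_t$ with values in $[0,1]$. As Skorohod
convergence to a continuous path is uniform,
$\sup_td(\pi^N_t,u_t)\to0$ uniformly on $\mc A_N$.

\smallskip\noindent{\it Claim 1:} The path $u$ has finite energy.

Let $G$ be smooth with compact support in $[0,T]\times(0,1)$. Summing
by parts,
\begin{equation*}
\int_0^T\<u_t,\nabla G_t\>\,dt \;=\; \lim_{N}\int_0^T
\sum_{x\in\Lambda^o_N}E_{\mu_t}[\eta_x-\eta_{x+\mf e}]\,G_t(x)\,dt\;.
\end{equation*}
By \eqref{e-tv}, each term of the sum is at most
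$(N/2)\,\mf d_x(t)^2+G_t(x)^2/(2N)$. Thus $\mc Q(u)\le C_0/2$.

\smallskip\noindent{\it Claim 2:} For every $H\in C^{1,2}$,
\begin{equation*}
\lim_N\int_0^TE_{\mu_t}[\,\bb H_N(\eta,H_t)\,]\,dt
\;=\; \int_0^T\bb H(u_t,H_t)\,dt\;.
\end{equation*}

Divide $[0,1]$ into $k$ intervals of length $1/k$, and let $u^k_t$ be
the step function equal on each of them to the average of $u_t$. Fix
one of these intervals. Let $n$ be the number of its sites and
$\bar\eta$ the average of $\eta$ over them. By Schwarz inequality, the
sum of the $\mf d_x(t)$ over the bonds of the interval is at most
$R_N(t)=(\mc E_N(t)/k)^{1/2}$.

Inside the interval, a site can be moved to any other by nearest
neighbor exchanges which use each bond at most once. A pair of sites
$y<z$ can be moved to any pair $y'<z'$ using each bond at most twice:
move $z$ first if $z'\ge z$, and $y$ first otherwise. By \eqref{e-tv},
the numbers $E_{\mu_t}[\eta_y]$ differ from each other by at most
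$R_N(t)$, and so do the numbers
$\frac12E_{\mu_t}[(\eta_y-\eta_z)^2]$, $y\ne z$. The averages of these
two families are $E_{\mu_t}[\bar\eta]$ and
$\frac n{n-1}E_{\mu_t}[\sigma(\bar\eta)]$. By \eqref{e-dist},
$\bar\eta$ converges in $\mu_t$-probability to the value of $u^k_t$ on
the interval. Consequently, for $x$, $x+\mf e$ in the same interval,
each of
\begin{equation*}
\big|E_{\mu_t}[\eta_{\mf e}]-u^k_t(0)\big|\;,\quad
\big|E_{\mu_t}[\eta_{\mf r}]-u^k_t(1)\big|\;,\quad
\big|\tfrac12E_{\mu_t}[(\eta_x-\eta_{x+\mf e})^2]-\sigma(u^k_t(x))\big|
\end{equation*}
is at most $R_N(t)+o(1)$. Here $o(1)$ is bounded, does not depend on
$x$, and vanishes as $N\to\infty$ for fixed $k$ and $t$.

Insert these estimates in \eqref{e-taylor}, which is affine in
$\eta_{\mf e}$, $\eta_{\mf r}$ and $(\eta_x-\eta_{x+\mf e})^2$. The
bonds joining two intervals contribute $O(k/N)$, and
$\int_0^TR_N(t)\,dt\le(C_0T/k)^{1/2}$. By Claim 1, for almost all $t$
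the function $u_t$ is continuous, so that $u^k_t\to u_t$ uniformly on
$[0,1]$. Letting $N\to\infty$ and then $k\to\infty$, Claim 2 follows
from \eqref{e-H} and \eqref{e-ibp}.

\smallskip
By Claim 2, $N^{-1}\bb E_{\eta^N}[\log\bb M^H_T\,|\,\mc A_N]$
converges to $J_H(u)$. Since $\bb M^H_T$ has mean one,
\eqref{e-jensen} and \eqref{e-balls} give $J_H(u)\le\bar I(\pi)$. It
remains to optimize over $H$.
\end{proof}

\subsection*{Lower bound}

We apply Proposition \ref{p-step} on successive short time intervals.

\begin{proposition}
\label{p-lower}
For every open set $\mc O$ and every path $u\in\mc O$,
\begin{equation*}
\liminf_{N\to\infty}\frac1N\log\bb P_{\eta^N}[\,\pi^N\in\mc O\,]
\;\ge\; -\,I(u|\gamma)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Assume that $I(u|\gamma)<\infty$, so that $u_0=\gamma$ and, by Lemma
\ref{l-incr}, $u$ is continuous. Choose $r>0$ such that $\mc O$
contains all paths $\pi$ with $\sup_td(\pi_t,u_t)\le4r$. By
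\eqref{e-mod}, there is an integer $m\ge2$ such that $\tau=T/m$
satisfies $w(u,\tau)\le r$ and, for $N$ large,
\begin{equation}
\label{e-bad}
\bb P_{\eta^N}[\,w(\pi^N,\tau)>r\,] \;\le\; e^{-N[I(u)+\kappa T+1]}\;.
\end{equation}
Let $\epsilon<\min\{1,\tau\}$, and define $v$, $\rho^N$ as in
\eqref{e-v}. By \eqref{e-dist}, if $\epsilon$ is small enough,
$\|v_{k\tau}-u_{k\tau}\|_*<r$ for $0\le k<m$.

Let $\mc B_N$ be the event that
\begin{equation*}
\|\eta(k\tau)-\rho^N_{k\tau}\|_* \;\le\;
\|\eta^N-\rho^N_0\|_*+2k\,\delta_N
\quad\text{for all } 0\le k<m\;.
\end{equation*}
Apply the Markov property and Proposition \ref{p-step} on the
intervals $[(k-1)\tau,k\tau]$, $1\le k<m$, which are contained in
$[0,T-\epsilon]$. By Proposition \ref{p-disc},
\begin{equation}
\label{e-good}
\liminf_{N\to\infty}\frac1N\log\bb P_{\eta^N}[\mc B_N]
\;\ge\; -\,I(u)-\kappa\,\epsilon\,T\;.
\end{equation}

By \eqref{e-dist}, $\|\eta^N-\rho^N_0\|_*\to\|\gamma-v_0\|_*<r$ and
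$\|\pi(\rho^N_{k\tau})-u_{k\tau}\|_*\to\|v_{k\tau}-u_{k\tau}\|_*<r$.
Thus, for $N$ large, $d(\pi^N_{k\tau},u_{k\tau})\le2r$ on $\mc B_N$
for all $0\le k<m$. Every $t\in[0,T]$ is within distance $\tau$ of one
of these times. Therefore $\pi^N\in\mc O$ on
$\mc B_N\cap\{w(\pi^N,\tau)\le r\}$. By \eqref{e-bad}, the bound
\eqref{e-good} also holds for this intersection. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
The lower bound is Proposition \ref{p-lower}. It implies that
$\bar I\le I(\,\cdot\,|\gamma)$. By Proposition \ref{p-upper},
$I(\,\cdot\,|\gamma)=\bar I$, which is lower semicontinuous. The upper
bound for a compact set follows from the definition of $\bar I$ by
extracting a finite cover, and Lemma \ref{l-tight} extends it to
closed sets. Finally, let $\ms K$ be the compact set associated to $q$
in that lemma. The lower bound for the open set $\ms K^c$ shows that
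$I(\,\cdot\,|\gamma)\ge q$ outside $\ms K$. The closed set
$\{I(\,\cdot\,|\gamma)\le q-1\}$ is thus compact for every $q\ge1$.
\end{proof}

\appendix

\section{Stable measures}
\label{secA}

In this appendix, we prove Lemma \ref{l-stable}. The general theory
can be found in \cite{BBL, W}. Let $\nt{\bb C_+}$ be the open upper
half-plane. By Hurwitz's theorem, a locally uniform limit of zero-free
holomorphic functions on $\bb C_+^{\Lambda_N}$ is zero-free or
identically zero. Since $f_\mu(1,\dots,1)=1$, a limit of stable
measures is stable. We may therefore assume that $0<p<1$ in the two
operations. Let $\mu$ be stable.

\subsection*{Exchanges}

Fix in $\bb C_+$ all the variables except the two which are exchanged,
and write $f_\mu=f(z,z')$. The new polynomial is
$(1-p)f(z,z')+pf(z',z)$. Given $z$, $z'\in\bb C_+$, choose a M\"obius
map $\phi(s)=(as+b)/(cs+d)$ of the unit disc onto $\bb C_+$ which
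sends $0$ to the hyperbolic midpoint of $z$ and $z'$. Then $z=\phi(r)$
and $z'=\phi(-r)$ for some $|r|<1$. As $f$ is affine in each variable,
\begin{equation*}
P(s) \;=\; (d+cs)\,(d-cs)\,f(\phi(s),\phi(-s))
\end{equation*}
is a polynomial of degree at most $2$. It has no zero in the open unit
disc, so that $P(s)=P(0)(1+a_1s)(1+a_2s)$ with $|a_1|$, $|a_2|\le1$.
Hence
\begin{equation*}
\frac{f(z,z')}{f(z',z)} \;=\; \frac{P(r)}{P(-r)}
\;=\; \frac{1+a_1r}{1-a_1r}\cdot\frac{1+a_2r}{1-a_2r}\;.
\end{equation*}
Both factors have positive real part. Their product is thus not a
negative real number, and $(1-p)f(z,z')+pf(z',z)\ne0$.

\subsection*{Resamplings}

Fix in $\bb C_+$ all the variables except the resampled one, and write
$f_\mu=f(z)$. The new polynomial is
$(1-p)f(z)+pf(1)[1+\varrho(z-1)]$. If $f(1)=0$, it has no zero in
$\bb C_+$. Otherwise, write $f(z)=f(1)[1+m(z-1)]$. Since
$z\mapsto-1/(z-1)$ is a bijection of $\bb C_+$, such a function has no
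zero in $\bb C_+$ if, and only if, ${\rm Im}\,m\le0$. The operation
changes $m$ into $(1-p)m+p\varrho$, which preserves this condition.

\subsection*{The dynamics}

The generator $\ms L_N$ is a finite sum of operators
$\lambda(K-{\rm Id})$, $\lambda>0$, where $K$ is an exchange, so that
$K^2={\rm Id}$, or a resampling, so that $K^2=K$. In both cases,
$e^{t\lambda(K-{\rm Id})}=(1-p)\,{\rm Id}+pK$ for some $p\in[0,1]$. By
the Lie--Trotter product formula, the law of $\eta(t)$ under
$\bb P_\mu$ is a limit of stable measures, and is therefore stable.

\subsection*{Covariances}

The measure $\mu^h$ is stable, since its polynomial is a multiple of
$f_\mu$ evaluated at $(e^{h_x}z_x)_x$. Let $m_x$, $m_y$, $m_{xy}$ be
the means of $\eta_x$, $\eta_y$, $\eta_x\eta_y$ under $\mu^h$. Empty
all the other sites, by resamplings with $p=1$ and $\varrho=0$. At
$z_x=1+s$, $z_y=1+i$, the polynomial of the resulting stable measure
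is $1+im_y+(m_x+im_{xy})\,s$. If $m_{xy}>m_xm_y$, it vanishes at a
point $s$ with
\begin{equation*}
{\rm Im}\,s \;=\; \frac{m_{xy}-m_xm_y}{m_x^2+m_{xy}^2} \;>\; 0\;,
\end{equation*}
which is impossible. Hence $m_{xy}\le m_xm_y$, and Lemma
\ref{l-stable} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AO} N. Anari, S. Oveis Gharan: A generalization of permanent
inequalities and applications in counting and optimization.
Adv. Math. {\bf 383}, 107657 (2021).

\bibitem{BMNS} R. Baldasso, O. Menezes, A. Neumann, R. R. Souza:
Exclusion process with slow boundary. J. Stat. Phys. {\bf 167},
1112--1142 (2017).

\bibitem{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Large deviations for the boundary driven symmetric simple
exclusion process. Math. Phys. Anal. Geom. {\bf 6}, 231--267 (2003).

\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim: Macroscopic fluctuation theory. Rev. Modern Phys. {\bf 87},
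593--636 (2015).

\bibitem{BLM} L. Bertini, C. Landim, M. Mourragui: Dynamical large
deviations for the boundary driven weakly asymmetric exclusion
process. Ann. Probab. {\bf 37}, 2357--2403 (2009).

\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. M. Liggett: Negative
dependence and the geometry of polynomials. J. Amer. Math. Soc.
{\bf 22}, 521--567 (2009).

\bibitem{BL} A. Bouley, C. Landim: Dynamical large deviations for
boundary driven gradient symmetric exclusion processes in mild contact
with reservoirs. arXiv:2402.05816 (2024).

\bibitem{BJ} P. Br\"and\'en, J. Jonasson: Negative dependence in
sampling. Scand. J. Stat. {\bf 39}, 830--838 (2012).

\bibitem{DT} J.-C. Deville, Y. Till\'e: Unequal probability sampling
without replacement through a splitting method. Biometrika {\bf 85},
89--101 (1998).

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation
of certain Markov process expectations for large time, I. Commun. Pure
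Appl. Math. {\bf 28}, 1--47 (1975).

\bibitem{FLM} J. Farfan, C. Landim, M. Mourragui: Hydrostatics and
dynamical large deviations of boundary driven gradient symmetric
exclusion processes. Stochastic Process. Appl. {\bf 121}, 725--758
(2011).

\bibitem{FG} B. Fehrman, B. Gess: Non-equilibrium large deviations and
parabolic-hyperbolic PDE with irregular drift. Invent. Math.
{\bf 234}, 573--636 (2023).

\bibitem{FGLN} T. Franco, P. Gon\c{c}alves, C. Landim, A. Neumann:
Dynamical large deviations for the boundary driven symmetric exclusion
process with Robin boundary conditions. arXiv:2203.14417 (2022).

\bibitem{GS} C. Giardin\`a, T. Sasamoto: Path space large deviation on
a lattice for interacting particle systems. arXiv:2610.33524 (2026).

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan:
Nonlinear diffusion limit for a system with nearest neighbor
interactions. Commun. Math. Phys. {\bf 118}, 31--59 (1988).

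\bibitem{G} L. Gurvits: Van der Waerden/Schrijver--Valiant like
conjectures and stable (aka hyperbolic) homogeneous polynomials: one
theorem for all. Electron. J. Combin. {\bf 15}, R66 (2008).

\bibitem{KL} C. Kipnis, C. Landim: {\it Scaling limits of interacting
particle systems}. Grundlehren der Mathematischen Wissenschaften
{\bf 320}. Springer-Verlag, Berlin (1999).

\bibitem{KOV} C. Kipnis, S. Olla, S. R. S. Varadhan: Hydrodynamics and
large deviation for simple exclusion processes. Commun. Pure
Appl. Math. {\bf 42}, 115--137 (1989).

\bibitem{M} M. Mariani: A $\Gamma$-convergence approach to large
deviations. Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 18}, 951--976
(2018).

\bibitem{TKL} J. Tailleur, J. Kurchan, V. Lecomte: Mapping
out-of-equilibrium into equilibrium in one-dimensional transport
models. J. Phys. A {\bf 41}, 505001 (2008).

\bibitem{W} D. G. Wagner: Multivariate stable polynomials: theory and
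applications. Bull. Amer. Math. Soc. {\bf 48}, 53--84 (2011).

\bibitem{Wi} D. B. Wilson: Mixing times of lozenge tiling and card
shuffling Markov chains. Ann. Appl. Probab. {\bf 14}, 274--325 (2004).

\end{thebibliography}

\end{document}
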